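\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vo}{v^{\circ}}

\begin{document}

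\title{Impulse control with execution delay\\ and an unbounded number of pending orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite horizon impulse control of a possibly degenerate diffusion when orders are executed with delay. Bruder and Pham characterized the value functions by a PDE system under a positive decision lag, which bounds the number of pending orders. We remove the lag. The system becomes infinite, and we show that it needs a boundary condition at infinity: the solution must tend to $-\infty$ with the number of pending orders. When the value function meets this condition, it is the largest viscosity solution that does so, and an optimal feedback control exists. The smallest solution is the limit of the problems with vanishing lag. We give a necessary and sufficient condition for the two to agree, and deduce uniqueness and continuity for several standard classes of problems with fixed fees. A doubling strategy shows that fixed fees alone do not ensure uniqueness. The results also cover every positive lag and delays that depend on the impulse, with no compatibility condition on the terminal profit.
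\end{abstract}

\noindent{\bf Key words:} Impulse control, execution delay, pending orders, viscosity solutions, comparison principle, doubling strategies.

\medskip
\noindent{\bf MSC Classification (2020):} 93E20, 49L25, 49N25, 60G40.

\tableofcontents

\section{Introduction}

We consider a diffusion $X$ controlled by orders which take effect after a delay. An order $\xi_i$ decided at time $\tau_i$ is executed at time $\tau_i+\delta$, when it moves the state from $x$ to $\Gamma(x,\xi_i)$ and yields $c(x,\xi_i)$. The controller maximizes
\[
\E\Big[\int_0^T f(X_t)\,dt+g(X_T)+\sum_i c\big(X_{(\tau_i+\delta)^-},\xi_i\big)\Big].
\]
Inventories with lead times and trading with latency are typical examples. In both, a new order can usually be sent at any moment, however many earlier ones are still outstanding.

Problems with one pending order go back to Robin \cite{rob}; see also \cite{BE}. Bar-Ilan and Sulem \cite{BS} and {\O}ksendal and Sulem \cite{OS} allow arbitrarily many, for special dynamics and impulses which permit a reduction to finite dimension. The closest work to ours is that of Bruder and Pham \cite{BP}. They treat general diffusions and impulses, but require $\tau_{i+1}-\tau_i\ge h>0$ and $\delta=mh$, so that at most $m$ orders are pending. Their main theorem identifies the $m+1$ value functions as the unique viscosity solution of a coupled PDE system. Its proof is an induction in time steps of length $h$.

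Palczewski and Stettner \cite{PS} later studied lag and delay for Feller processes by optimal stopping, including the resulting discontinuities in time, without a PDE characterization. Snell envelopes are also the tool in the non-Markovian works \cite{DHHZ,HH,JP}. On the PDE side, Li and Yong \cite{LY} treat a decision lag, and its limit $h\to0$, in the absence of execution delay. Bergault, Hafsi and S\'anchez-Betancourt \cite{BHS} prove uniqueness for exponentially distributed delays, with a prescribed bound on the number of pending orders. We know of no such characterization for general diffusions and impulses when this number is unbounded.

The purpose of this paper is to determine what becomes of the theorem of \cite{BP} for all $h\ge0$ and all positive delays. For $h=0$ one would like it to hold unchanged, at least when each order costs a fixed fee. This is false, for two different reasons.

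First, fees are paid at execution, so the equations do not prevent infinitely many orders from being sent before any of them is paid for. This creates spurious solutions even when $f=g=0$ and $c=-1$. We exclude them by asking that solutions tend to $-\infty$ with the length of the queue. Second, a control with a finite but unbounded number of orders may do strictly better than the supremum over controls with a bounded number. Both suprema then solve the system.

Our main result, Theorem \ref{main}, shows that there is no further obstruction. If the value function satisfies the condition at infinity, uniqueness holds \emph{if and only if} the problem without lag is the limit of the lagged problems. This is in turn equivalent to a rough estimate: bounded controls should achieve the optimal loss up to a constant factor and a polynomial in $x$. The estimate is easy to check. It gives uniqueness, continuity and an optimal control for bounded profits with arbitrary impulses, for inventory problems with linear or quadratic costs, and for hedging with transaction fees. The proofs use the delay itself in place of the lag. On a time interval of length $\delta$, new orders do not act on $X$, and this provides integrable bounds which do not depend on their number.

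Section 2 describes the model and Section 3 gives the dynamic programming equation. Section 4 contains the PDE characterization and the counterexamples. Section 5 constructs the value function and an optimal control. All proofs are collected in Section 6.

\section{Problem formulation}

\subsection{The control problem}

Let $W$ be a multidimensional Brownian motion indexed by $[-1,T]$. Starting at $-1$ merely makes $0$ an interior time. Let $\F^t=(\Fc^t_s)_{s\ge t}$ be the augmented filtration of the increments of $W$ after $t$. Between executions, the state follows
\begin{equation}\label{sde}
dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s\quad\text{in }\R^d.
\end{equation}
We write $X^{t,x}$ for the solution started from $x$ at $t$, and $\Lc$ for its generator. The following assumptions hold throughout.
\begin{itemize}
\item $b$ and $\sigma$ are Lipschitz, and the set of impulses $E$ is a nonempty compact metric space.
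\item $\Gamma:\R^d\times E\to\R^d$ is continuous and $|\Gamma(x,e)|\le C(1+|x|)$.
\item $f$, $g$ and $c$ are continuous, with polynomial growth in $x$ uniformly in $e$.
\item The delay $\Delta:E\to(0,\infty)$ is continuous. We put $\delta=\min\Delta$.
\item The decision lag is $h\ge0$. Orders are accepted until a date $S\in[0,T-\max\Delta]$.
\end{itemize}
For a constant delay, taking $S=T-\delta$ only discards orders that would never be executed.

A \emph{queue} of length $k\ge0$ is a list $p=(s_i,e_i)_{1\le i\le k}$ of execution dates $s_1\le\dots\le s_k\le T$ and impulses $e_i\in E$. Put $T_p=s_1$, with $T_\emptyset=T$, and let $p_-$ be $p$ without its first entry. Orders are served in the order of their arrival. Thus an order $e$ sent at time $t$ produces the queue $p\oplus(t,e)$ obtained by appending $(s_k\vee(t+\Delta(e)),e)$, where $s_k$ is omitted if $k=0$.

The state space is the disjoint union $\Dc$ of the sets
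\[
\Dc_k=\{z=(t,x,r,p):\ p\text{ has length }k,\ -1<t\le T_p,\ x\in\R^d,\ r\in\R\},\qquad k\ge0.
\]
Here $r$ is the earliest date of the next decision; it plays the role of the elapsed time in \cite{LY}. \emph{When $h=0$ this coordinate is deleted, and $r$ is read as $t$ in all formulas.} There are three kinds of \emph{events}.
\begin{itemize}
\item If $r\le t\le S$, an \emph{order} $e$ may be sent. It leads to $z\oplus e=(t,x,t+h,p\oplus(t,e))$, with no gain.
\item If $k\ge1$ and $t=T_p$, an \emph{execution} leads to $(t,\Gamma(x,e_1),r,p_-)$, with gain $c(x,e_1)$.
\item If $k=0$ and $t=T$, \emph{termination} leads, with gain $g(x)$, to a cemetery state at which all functions are zero.
\end{itemize}
A control $\alpha\in\Ac(z)$ is a sequence $(\tau_i,\xi_i)_{i\ge1}$ of $\F^t$-stopping times valued in $[t\vee r,S]\cup\{\infty\}$ and of $\Fc^t_{\tau_i}$-measurable impulses. We require that $\tau_{i+1}\ge\tau_i+h$ and that a.s.\ only finitely many $\tau_i$ are finite. The control is \emph{bounded} if their number is bounded by a constant, which is automatic when $h>0$. Its profit is
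\[
\Pi(z,\alpha)=\int_t^Tf(X_s)\,ds+g(X_T)+\text{the sum of the gains of all executions}.
\]
An order and an execution at the same instant commute. Unless stated otherwise, we list the execution first.

\medskip
\noindent{\bf Financial example.}
We add a fee to the hedging model of \cite{BP}. The state consists of a price $P$, which is an autonomous diffusion, a number of shares $Y$, and cash $B$ earning a constant interest rate $\rho$. Take $E\subset\R$, $f=0$ and
\[
\Gamma(P,Y,B,e)=(P,Y+e,B-eP),\qquad g=U(B+YP-H(P)),\qquad c\le-\kappa(1+|P|).
\]
Here $\kappa>0$, the claim $H$ is continuous with polynomial growth, and $U$ is Lipschitz and bounded above. Shortfall risk corresponds to $U(y)=\min(y,0)$.

\subsection{Value functions}

Let $J(z,\alpha)=\E[\Pi(z,\alpha)]$, with the convention that $J=+\infty$ if $\E[\Pi^+]=\infty$. We define
\begin{align*}
v(z)&=\sup\{J(z,\alpha):\alpha\in\Ac(z)\},\\
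\vo(z)&=\sup\{J(z,\alpha):\alpha\in\Ac(z)\text{ is bounded and sends all its orders strictly before }S\}.
\end{align*}
If $J_\emptyset$ is the expected profit when no new order is sent, then $J_\emptyset\le\vo\le v$. For $h>0$, $\Delta\equiv mh$ and $S=T-mh$, the functions $v_k$ of \cite{BP}, in the Brownian filtration, are recovered from $v$ by setting $s_i=t_i+mh$ and $r=t_k+h$, and deleting the orders due after $T$.

Let $\Pc$ be the class of functions $w:\Dc\to\R$ such that $|w|\le C_k(1+|x|^{q_k})$ on $\Dc_k$, with arbitrary constants $C_k,q_k$. If $h>0$ we set $\Gc=\Pc$. If $h=0$, $\Gc$ consists of those $w\in\Pc$ which satisfy, for some $C$ and $q$, the \emph{boundary condition at infinity}
\begin{equation}\label{inf}
w\le C(1+|x|^q)\ \text{ on }\Dc,\qquad
\lim_{k\to\infty}\ \sup_{z\in\Dc_k,\ |x|\le R}w(z)=-\infty\quad\text{for all }R.
\end{equation}
For $h>0$, the usual moment estimates give $v\in\Gc$.

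Finally, consider the closed and nowhere dense set
\[
\Sigma=\{z\in\Dc:\ S-(t\vee r)\in\{0,h,2h,\dots\}\},
\]
where an opportunity to order is about to expire. For $h=0$ it is simply $\{t=S\}$.

\section{Dynamic programming}

For $w:\Dc\to\R$, we introduce the order and execution operators
\begin{align*}
\Mc w(z)&=\sup_{e\in E}w(z\oplus e)&&\text{if }r\le t\le S,\\
\Nc w(z)&=c(x,e_1)+w(t,\Gamma(x,e_1),r,p_-)&&\text{if }k\ge1,\ t=T_p,\\
\Nc w(z)&=g(x)&&\text{if }k=0,\ t=T.
\end{align*}
Both are $-\infty$ elsewhere, and $\Kc w=\max(\Mc w,\Nc w)$. Given $z$, we write
\[
z_s=(s,X^{t,x}_s,r,p),\qquad I_s=\int_t^sf(X^{t,x}_y)\,dy,\qquad t\le s\le T_p,
\]
and we define
\[
\Tc w(z)=\sup_\tau\E[I_\tau+\Kc w(z_\tau)],
\]
where $\tau$ ranges over the $\F^t$-stopping times valued in $[t,T_p]$. We apply $\Tc$ only to upper semicontinuous (u.s.c.) functions in $\Pc$.

\begin{Theorem}\label{dpp}
Assume that $v\in\Gc$. Then $v$ is u.s.c.\ and $v=\Tc v$. It is the largest u.s.c.\ function $u\in\Gc$ such that $u\le\Tc u$. An optimal control exists from every initial state.
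\end{Theorem}

The optimal control is described in Section \ref{secalgo}.

\section{Viscosity characterization of the infinite PDE system}

The Bellman system consists, on each $\Dc_k$, $k=0,1,2,\dots$, of the equations
\begin{align}
\min\{-\partial_tw-\Lc w-f,\ w-\Mc w\}&=0&&\text{for }t<T_p,\label{pde}\\
w&=\Kc w&&\text{for }t=T_p.\label{bc}
\end{align}
Equation \eqref{pde} is linear where no order is allowed. As in \cite{BP}, level $k$ is coupled with level $k+1$ through the obstacle, and with level $k-1$ through the boundary data. Since orders and executions commute, $v$ satisfies \eqref{bc} in the simpler form $v=\Nc v$.

\begin{Definition}
Viscosity inequalities are understood in the variables $(t,x)\in(-1,T_p)\times\R^d$, for each fixed $(r,p)$.

(i) A subsolution is an u.s.c.\ function $u\in\Pc$ such that $\min\{-\partial_tu-\Lc u-f,u-\Mc u\}\le0$ in the viscosity sense, and $u\le\Kc u$ for $t=T_p$.

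(ii) A supersolution is a lower semicontinuous (l.s.c.) function $w\in\Pc$ such that $-\partial_tw-\Lc w-f\ge0$ in the viscosity sense, and
\begin{equation}\label{obst}
w\ge\Mc w\ \text{ for }t<S\wedge T_p,\qquad w\ge\Nc w\ \text{ for }t=T_p.
\end{equation}

(iii) A function $w\in\Pc$ is a viscosity solution if its u.s.c.\ envelope $w^*$ is a subsolution and its l.s.c.\ envelope $w_*$ is a supersolution. Envelopes are taken in all the variables of $\Dc_k$.
\end{Definition}

\begin{Proposition}[Extremal solutions]\label{ext}
Let $h\ge0$.

(i) Every supersolution is at least $\vo$. If $\vo\in\Pc$, then $\vo$ is l.s.c.\ and is a viscosity solution.

(ii) Every subsolution in $\Gc$ is at most $v$. If $v\in\Gc$, then $v$ is a viscosity solution.
\end{Proposition}

We can now state the main result.

\begin{Theorem}\label{main}
Let $h\ge0$. If $h=0$, assume that $v$ satisfies \eqref{inf}.
\begin{enumerate}
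\item[(1)] The following statements are equivalent:
\begin{enumerate}
\item[(a)] any two viscosity solutions of \eqref{pde}--\eqref{bc} in $\Gc$ coincide outside $\Sigma$;
\item[(b)] $v=\vo$ outside $\Sigma$.
\end{enumerate}
When they hold, $v$ is continuous outside $\Sigma$, and $u\le v\le w$ outside $\Sigma$ for every subsolution $u\in\Gc$ and every supersolution $w$. Moreover, every solution $w\in\Gc$ satisfies $w^*=v$ on all of $\Dc$.
\item[(2)] If $h>0$, these statements always hold.
\item[(3)] If $h=0$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(c)] the value functions of the problems with lag $\eta>0$, taken at $r=t$, converge to $v$ outside $\Sigma$ as $\eta\downarrow0$;
\item[(d)] there are $C,q$ such that $\vo\ge-C(1+|x|^q+|v|)$ on $\{t<S\}$.
\end{enumerate}
The convergence in (c) is then locally uniform.
\end{enumerate}
\end{Theorem}

To verify (d), it is enough to exhibit one reasonable bounded control. Often one can send no order at all.

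\begin{Corollary}\label{cor}
Let $h=0$ and $c\le-\kappa<0$. Assume that one of the following holds, for some $K>0$.
\begin{enumerate}
\item[(i)] $f$ and $g$ are bounded.
\item[(ii)] $|\Gamma(x,e)|\le|x|\vee K$.
\item[(iii)] $|\Gamma(x,e)|\le|x|+K$, and $f(x),g(x)\in[-K(1+|x|),K]$.
\item[(iv)] $\Gamma(x,e)=x+e$, $E$ is a neighbourhood of $0$ in $\R^d$, $\Delta$ is constant, $c$ is bounded, and for some $q\ge2$ we have $f(x),g(x)\in[-K(1+|x|^q),K]$ and $f(x)\le K-|x|^q/K$.
\item[(v)] The data are those of the financial example.
\end{enumerate}
Then $v$ satisfies \eqref{inf}, an optimal control exists, and (a)--(d) hold. In particular, outside $\{t=S\}$, $v$ is continuous and is the only viscosity solution satisfying \eqref{inf}.
\end{Corollary}

Without a fixed fee, \eqref{inf} usually fails for $v$. The system can still determine $v$ as an envelope, in the spirit of Perron's method.

\begin{Corollary}\label{free}
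Let $h=0$ and $c\le0$, and assume (i) or (ii) above. Then $v$ is the supremum of the subsolutions in $\Gc$, and it coincides outside $\{t=S\}$ with the smallest viscosity solution.
\end{Corollary}

The next result shows that the hypotheses above cannot simply be dropped.

\begin{Proposition}[Counterexamples]\label{cex}
Let $h=0$. Each of the following occurs with a constant delay, $S=T-\delta$, and data of linear growth.

(i) With $f=g=0$ and $c=-1$, for every $A\in\R$ there is a continuous solution $w$, different from $v$ outside $\Sigma$, such that $-k\le w\le\max(-k,-A)$ on $\Dc_k$. Thus no finite upper bound can replace the limit $-\infty$ in \eqref{inf}.

(ii) With $f=c=0$ and $g$ bounded, $v$ can be discontinuous outside $\Sigma$, and there can be infinitely many bounded solutions which differ outside $\Sigma$.

(iii) With $f=0$, $g\le1$ and $c\equiv-\kappa<0$, so that $v\in\Gc$, statements (a)--(d) can fail.
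\end{Proposition}

\begin{Remark}[The set $\Sigma$]
If $h>0$, $f=g=0$ and $c=1$, then $v=k+(\lfloor(S-t\vee r)/h\rfloor+1)^+$ on $\Dc_k$, which jumps at every point of $\Sigma$. In particular, the continuity assertion in the 2007 arXiv version of \cite{BP} needs a further hypothesis.

A sufficient one is $g(x)\ge c(x,e)+g(\Gamma(x,e))$ for all $(x,e)$. This condition is not ours; we believe it is the one imposed in the journal version of \cite{BP}. For constant delay and $S=T-\delta$, it implies that deleting the orders sent at time $S$ cannot lower the profit. The equality in (b) then extends to $\Sigma$, so that continuity and uniqueness hold everywhere. Theorem \ref{main} does not require this condition.
\end{Remark}

\begin{Remark}[Gains of either sign]
Let $h=0$, and let $v_\kappa$ be the value function when $c$ is replaced by $c-\kappa$. For $\kappa>\kappa_0$ we have $v_\kappa\le v_{\kappa_0}-(\kappa-\kappa_0)k$ on $\Dc_k$. Hence, among the fees for which the first condition in \eqref{inf} holds, only the smallest can violate the second. If $f,g,c$ are bounded, then $J_\emptyset\ge-C(1+k)$, so (d), and hence uniqueness, holds for all the other fees.
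\end{Remark}

\begin{Remark}
We do not treat orders that overtake one another, or delays that depend on the state.
\end{Remark}

\section{Construction of the value function and the optimal control}\label{secalgo}

\subsection{Computation of the value function}

There is no largest $k$ from which to start a backward induction. We use instead iterated optimal stopping, as in \cite{BL}, counting both orders and executions. Let $\Tc_n$ be the operator $\Tc$ with $S$ replaced by $S-1/n$, and set
\[
w_0=J_\emptyset,\qquad w_n=\Tc_nw_{n-1},\quad n\ge1.
\]
Each step is a stopping problem in $(t,x)$, with $(r,p)$ as a parameter.

\begin{Proposition}\label{iter}
If $\vo\in\Pc$, then $w_n\uparrow\vo$. In particular, under (a), $w_n\uparrow v$ outside $\Sigma$.
\end{Proposition}

\subsection{Description of the optimal control}

Let $u\in\Pc$ be u.s.c. Since $E$ is compact, there is a Borel maximizer $\hat e(z)$ of $e\mapsto u(z\oplus e)$; see \cite[Chapter 7]{BeS}. The feedback rule $\alpha^u$ repeats the following two steps until termination.
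\begin{enumerate}
\item From the current state, let $X$ follow \eqref{sde} until the state belongs to $\{\Tc u=\Kc u\}$. This happens no later than $T_p$, and possibly at once.
\item If $\Nc u\ge\Mc u$ at this state, execute the first order, or terminate if the queue is empty. Otherwise, send the order $\hat e$.
\end{enumerate}
We shall see that, if $v\in\Gc$, the rule $\alpha^v$ sends finitely many orders and is optimal.

\section{Proofs of the main results}

\subsection{Preliminaries}

We use the following standard facts on \eqref{sde}.

\smallskip
\noindent{\bf Moments and continuity.} Up to the $n$-th event, the supremum of $|X|$, including its values between simultaneous executions, has $L^q$ norm at most $C_{n,q}(1+|x|)$ for every $q\ge1$. The map $(t,s,x)\mapsto X^{t,x}_s$ has a continuous version \cite{Ku}. Therefore $\Pi$ is a.s.\ a continuous function of $(t,x)$ and of the ordered list of all execution dates and impulses, for each length of this list. By uniform integrability,
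\begin{equation}\label{cont}
J(z^j,\alpha^j)\to J(z,\alpha)
\end{equation}
whenever $z^j\to z$, the controls have a common bound on their number of orders, and $\alpha^j\to\alpha$ in probability. The last condition means convergence of the number of orders, of their dates and of their impulses. In particular, $J_\emptyset$ is continuous and belongs to $\Pc$.

\smallskip
\noindent{\bf Conditioning.} If the Brownian path is frozen up to a stopping time, the remaining part of a control is a.s.\ a control for the state then reached. When $\E[\Pi^+]<\infty$, the conditional expectation of the remaining profit is the corresponding value of $J$; see \cite{CTT} for this argument.

\smallskip
We also use two classical results on optimal stopping.

\smallskip
\noindent{\bf (S1)} (See \cite{CIL} and \cite[Chapters 4 and 5]{Ph}.) Let $\Psi\in\Pc$ be continuous, and let $V(z)=\sup_\tau\E[I_\tau+\Psi(z_\tau)]$. Then $V$ is continuous, and $I_s+V(z_s)$ is the Snell envelope of $I_s+\Psi(z_s)$. For fixed $(r,p)$, $V$ lies above every u.s.c.\ subsolution and below every l.s.c.\ supersolution, of polynomial growth, of
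\[
\min\{-\partial_tw-\Lc w-f,\ w-\Psi\}=0\ \text{ for }t<T_p,\qquad w=\Psi\ \text{ for }t=T_p.
\]
Joint continuity in $z$ follows from continuity of the flow, on writing stopping times as $(\tau\vee t)\wedge T_p$ with $\tau$ an $\F^{-1}$-stopping time.

\smallskip
\noindent{\bf (S2)} (See \cite[Chapter 2]{EK} and \cite{KQ}.) Let $R$ be an optional process on a compact time interval, with u.s.c.\ paths and $\E\sup|R|<\infty$. Its Snell envelope $Y$ is an optional strong supermartingale, equal to a uniformly integrable martingale minus a nondecreasing process. The time $\tau^*=\inf\{s:Y_s=R_s\}$ is optimal, $Y_{\tau^*}=R_{\tau^*}$, and $Y$ stopped at $\tau^*$ is a martingale.

\smallskip
The next lemma passes from continuous to semicontinuous obstacles. Its proof uses the pathwise duality of Davis and Karatzas \cite{DK}.

\begin{Lemma}\label{step}
Let $u\in\Pc$ be u.s.c., and let $U=\Tc u$.

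(i) $U$ is u.s.c.\ and belongs to $\Pc$. If $u\in\Gc$, then $U\in\Gc$.

(ii) $I_s+U(z_s)$ is a strong supermartingale. It is a martingale up to $\tau^*=\inf\{s\ge t:U(z_s)=\Kc u(z_s)\}$, and $U(z_{\tau^*})=\Kc u(z_{\tau^*})$ a.s.

(iii) If $u$ is a subsolution, then $u\le U$.
\end{Lemma}

\begin{proof}
The functions $\Mc u$ and $\Nc u$ are u.s.c., because $E$ is compact and the sets $\{r\le t\le S\}$ and $\{t=T_p\}$ are closed. Choose a continuous $\ell\in\Pc$ with $\ell(z)<\E[I_{T_p}+\Kc u(z_{T_p})]$ for all $z$. Then $\Psi=\max(\Kc u,\ell)$ is u.s.c.\ and belongs to $\Pc$, so there are continuous $\Psi_j\in\Pc$ with $\Psi_j\downarrow\Psi$. Let $V,V_j$ be the stopping values for $\Psi,\Psi_j$. For fixed $z$, let $Y,Y^j$ be the Snell envelopes of $R_s=I_s+\Psi(z_s)$ and $R^j_s=I_s+\Psi_j(z_s)$.

The martingale part $\mu$ of $Y$ is continuous, since the filtration is Brownian. For a stopping time $\tau$ and $s\ge\tau$, we have $R_s-\mu_s\le Y_s-\mu_s\le Y_\tau-\mu_\tau$. When continuous functions on a compact interval decrease, their maxima decrease to the maximum of the limit. Hence
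\[
Y_\tau\le Y^j_\tau\le\mu_\tau+\E\Big[\max_{s\ge\tau}(R^j_s-\mu_s)\,\Big|\,\Fc^t_\tau\Big]
\ \downarrow\ \mu_\tau+\E\Big[\max_{s\ge\tau}(R_s-\mu_s)\,\Big|\,\Fc^t_\tau\Big]\le Y_\tau.
\]
Taking $\tau=t$ gives $V_j\downarrow V$, so $V$ is u.s.c. For general $\tau$ we get $Y_\tau=I_\tau+V(z_\tau)$, and the two processes are indistinguishable by the optional section theorem. Since $V>\ell$, we have $\{V=\Psi\}=\{V=\Kc u\}$. The optimal time in (S2) therefore shows that $V=U$, and (ii) follows.

The moment estimates give $U\in\Pc$. Suppose that $h=0$ and $u\in\Gc$. Then $\Kc u$ satisfies \eqref{inf}, so $U$ satisfies the first condition in \eqref{inf}. Given $R$, choose $R'$ such that $\P(\sup_s|X^{t,x}_s|\le R')\ge1/2$ whenever $|x|\le R$. Let $a_k$ be the supremum of $\Kc u$ on $\Dc_k\cap\{|x|\le R'\}$. Once $a_k<0$, we have $U\le C_R+a_k/2$ on $\Dc_k\cap\{|x|\le R\}$, and this tends to $-\infty$. This proves (i).

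Finally, a subsolution $u$ is a subsolution of the problem in (S1) with obstacle $\Psi_j$. Thus $u\le V_j$ for all $j$, which gives (iii).
\end{proof}

\subsection{Dynamic programming and optimality}

Given a control or a feedback rule started at $z$, let $\vartheta_1\le\vartheta_2\le\cdots$ be the times of its events, and let $\vartheta_0=t$. Fix a deterministic $\theta\in(t,T]\cup\{\infty\}$. We denote by $Z^\theta_n$ and $G^\theta_n$ the state and the accumulated profit
\begin{itemize}
\item just after the $n$-th event, if $\vartheta_n<\theta$;
\item on arrival at time $\theta$, before any event at that time, if $\vartheta_n\ge\theta$.
\end{itemize}
These sequences are kept constant after termination. When finitely many events occur before $\theta$, their final values are denoted by $Z^\theta$ and $G^\theta$.

\begin{Lemma}\label{verif}
Let $u\in\Gc$ be u.s.c., with $u\le U:=\Tc u$. Then, for every $z$, the rule $\alpha^u$ defines a control in $\Ac(z)$, and $U(z)\le J(z,\alpha^u)$.
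\end{Lemma}

\begin{proof}
The event times of $\alpha^u$ are successive entrance times in a Borel set, hence stopping times. We apply Lemma \ref{step}(ii) conditionally after each event. The accumulated profit plus $U$ is a martingale until the next event. At that event, $U=\Kc u$ equals the gain of the event plus the value of $u$ at the new state. Since $u\le U$, it follows that
\begin{equation}\label{sub}
U(z)\le\E[G^\theta_n+U(Z^\theta_n)]\le\E[G^\theta_{n+1}+U(Z^\theta_{n+1})].
\end{equation}
If $h>0$ or $t>S$, the number of events is bounded, and we conclude by taking $\theta=\infty$.

Now let $h=0$, $t\le S$ and $t<\theta\le t+\delta$. No new order is executed before $\theta$. Until then, $X$ and the accumulated profit are the same as if no new order were sent. By the first condition in \eqref{inf}, there is an integrable random variable $H$ such that
\begin{equation}\label{dom}
|G^\theta_n|+U(Z^\theta_n)^+\le H\qquad\text{for all }n.
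\end{equation}
For the same reason, the $x$-components of all the $Z^\theta_n$ are bounded by one random variable with finite moments of every order.

Consider the event $A=\{\vartheta_n<\theta\text{ for all }n\}$. Only orders of the initial queue can be executed before $\theta$, so on $A$ the queue length tends to infinity. The second condition in \eqref{inf} gives $U(Z^\theta_n)\to-\infty$ on $A$. By \eqref{sub}, \eqref{dom} and Fatou's lemma, $\P(A)=0$ and
\begin{equation}\label{window}
U(z)\le\E[G^\theta_n+U(Z^\theta_n)]\le\E[G^\theta+U(Z^\theta)]\qquad\text{for all }n.
\end{equation}

Suppose that the lemma is proved for initial times larger than $S-j\delta$, as it is for $j=0$. Let $S-(j+1)\delta<t\le S-j\delta$ and $\theta=t+\delta$. After $\theta$, the rule is $\alpha^u$ restarted from $Z^\theta$, so it sends finitely many orders. If $\E[\Pi^+]=\infty$, then $J(z,\alpha^u)=\infty$. Otherwise, conditioning and the induction hypothesis give
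\[
J(z,\alpha^u)=\E[G^\theta+J(Z^\theta,\alpha^u)]\ge\E[G^\theta+U(Z^\theta)]\ge U(z).\qedhere
\]
\end{proof}

\begin{Lemma}\label{subsol}
Let $w$ be $v$ or $\vo$, and assume that $w\in\Pc$. Then $u=w^*$ satisfies $u\le\Tc u$ and is a subsolution.
\end{Lemma}

\begin{proof}
Both classes of controls are preserved by conditioning. Let $\alpha$ belong to the class defining $w$, let $\vartheta$ be its first event time, and let $\tau\in[t,T_p]$ be a stopping time. Then
\begin{equation}\label{easy}
J(z,\alpha)\le\E\big[I_{\tau\wedge\vartheta}+u(z_\tau)1_{\tau<\vartheta}+\Kc u(z_\vartheta)1_{\vartheta\le\tau}\big].
\end{equation}
With $\tau=T_p$ this gives $w\le\Tc u$. As $\Tc u$ is u.s.c., we get $u\le\Tc u$. In particular, $u\le\Kc u$ for $t=T_p$.

The interior inequality follows from the usual local argument, as in \cite{BP}. Suppose that it fails at $z^0=(t_0,x_0,r_0,p_0)$. Then $u(z^0)>\Mc u(z^0)$, and there is a smooth $\varphi(t,x)$ such that $u(\cdot,\cdot,r_0,p_0)-\varphi$ has a strict local maximum, equal to $0$, at $(t_0,x_0)$, with $-\partial_t\varphi-\Lc\varphi-f>0$ there. We can choose $\eps>0$ and a closed ball $B\subset(-1,T_{p_0})\times\R^d$ centred at $(t_0,x_0)$ such that, for $(r,p)=(r_0,p_0)$,
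\[
-\partial_t\varphi-\Lc\varphi-f>0\ \text{ and }\ \Kc u=\Mc u<\varphi-\eps\ \text{ on }B,\qquad u<\varphi-\eps\ \text{ on }\partial B.
\]
By compactness and upper semicontinuity, this remains true for $(r,p)$ near $(r_0,p_0)$. Apply \eqref{easy} with the hitting time of $\partial B$. It\^o's formula gives $w(z)\le\varphi(t,x)-\eps$ for all $z$ near $z^0$, which contradicts $w^*(z^0)=\varphi(t_0,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dpp}]
If $v\in\Gc$, then $v^*\in\Gc$. Lemmas \ref{subsol} and \ref{verif} give
\[
v\le v^*\le\Tc v^*\le J(\cdot,\alpha^{v^*})\le v.
\]
Thus $v=v^*=\Tc v$ and $\alpha^v$ is optimal. Maximality follows from Lemma \ref{verif}.
\end{proof}

\subsection{Extremal viscosity solutions}

Call a Borel function $w\in\Pc$ \emph{excessive} if it satisfies \eqref{obst} and
\begin{equation}\label{exc}
w(z)\ge\E[I_\tau+w(z_\tau)]
\end{equation}
for all $z$ and all stopping times $\tau\in[t,T_p]$.

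\begin{Lemma}\label{excess}
(i) Every supersolution is excessive.

(ii) If $w$ is excessive, then $w_*$ is a supersolution.

(iii) If $w$ is excessive, then $w\ge\vo$. Moreover, for every control, every $n$ and $t<\theta\le S$,
\begin{equation}\label{super}
w(z)\ge\E[G^\theta_n+w(Z^\theta_n)].
\end{equation}
\end{Lemma}

\begin{proof}
(i) Take continuous $\Psi_j\in\Pc$ increasing to the supersolution $w$. Then $w$ is a supersolution of the problem in (S1) with obstacle $\Psi_j$, so $w(z)\ge\E[I_\tau+\Psi_j(z_\tau)]$. Let $j\to\infty$.

(ii) Fix $z$, and take $z^j=(t_j,x_j,r_j,p_j)\to z$ with $w(z^j)\to w_*(z)$. If $t=T_p$, apply \eqref{exc} at $z^j$ with $\tau=T_{p_j}$, and then $w\ge\Nc w$. Fatou's lemma, justified by the moment estimates, gives $w_*(z)\ge\Nc w_*(z)$. If $r\le t<S\wedge T_p$, use instead $\tau=t_j\vee r_j$, which is less than $S\wedge T_{p_j}$ for large $j$, followed by an arbitrary order $e$. This gives $w_*(z)\ge w_*(z\oplus e)$. Hence $w_*$ satisfies \eqref{obst}.

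Let $t<T_p$, and suppose that $w_*(\cdot,\cdot,r,p)-\varphi$ has a strict local minimum, equal to $0$, at $(t,x)$, with $-\partial_t\varphi-\Lc\varphi-f<0$ there. The last inequality holds on a small closed ball $B$ centred at $(t,x)$. For some $\eps>0$ and all large $j$, we have $w(\cdot,\cdot,r_j,p_j)\ge\varphi+\eps$ on $\partial B$. By \eqref{exc} at the hitting time of $\partial B$ and It\^o's formula, $w(z^j)\ge\varphi(t_j,x_j)+\eps$. Letting $j\to\infty$ gives a contradiction.

(iii) Executions are listed first, so orders are sent only from states with $t<T_p$. Applying \eqref{exc} conditionally between events, and \eqref{obst} at events, we obtain \eqref{super}. For a bounded control whose orders all precede $S$, the same argument applies with $\theta=\infty$. For large $n$ it gives $w(z)\ge J(z,\alpha)$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{ext} and \ref{iter}]
By Lemma \ref{excess}, every supersolution is at least $\vo$.

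Assume that $\vo\in\Pc$. Lemma \ref{step} applies to each $\Tc_n$, so the functions $w_n$ are u.s.c.\ and belong to $\Pc$. Choosing $\tau=T_p$ gives $w_1\ge w_0$. Since $\Tc_nu$ is nondecreasing in both $n$ and $u$, the sequence $(w_n)$ is nondecreasing.

By Lemma \ref{step}(ii) and induction, $w_n$ is the expected profit of a control with at most $n$ orders, all sent before $S$. Indeed, use the feedback rule associated with $\Tc_n$ and $w_{n-1}$ for the first event, and then the control realizing $w_{n-1}$. Hence $w:=\lim w_n\le\vo$, and $w\in\Pc$.

For $n\ge1$, $w_n$ satisfies \eqref{exc}. Also $w_n\ge\Nc w_{n-1}$, and $w_n\ge\Mc w_{n-1}$ for $t\le S-1/n$. By monotone convergence, $w$ is excessive. Thus $w_*$ is a supersolution, and
\[
\vo\le w_*\le w\le\vo.
\]
So $\vo=w$ is an l.s.c.\ supersolution. Together with Lemma \ref{subsol}, this proves Proposition \ref{ext}(i) and Proposition \ref{iter}.

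A subsolution $u\in\Gc$ satisfies $u\le\Tc u\le v$, by Lemmas \ref{step}(iii) and \ref{verif}. If $v\in\Gc$, then $v=\Tc v$ is excessive by Lemma \ref{step}(ii). It is therefore a viscosity solution, by Lemmas \ref{subsol} and \ref{excess}(ii).
\end{proof}

\subsection{The last decision date and the vanishing lag}

We need to move orders slightly earlier while preserving both adaptedness and the lag. We do so by changing the clock of the Brownian motion.

\begin{Lemma}\label{clock}
Let $\alpha\in\Ac(z)$ be bounded.

(i) If $z\notin\Sigma$, then $J(z,\alpha)\le\vo(z)$.

(ii) In all cases, $J(z,\alpha)\le(\vo)^*(z)$.
\end{Lemma}

\begin{proof}
We may assume that $a:=t\vee r\le S$, since otherwise no order can be sent. Write $\alpha=\Phi((W_s-W_t)_{t\le s\le S})$, with $\Phi$ Borel. Let $\phi_\eps$ be increasing $C^1$ maps converging to the identity in $C^1$ near $[t,S]$, and set
\[
W^\eps_s=\int_{\phi_\eps(t)}^{\phi_\eps(s)}\sqrt{(\phi_\eps^{-1})'(y)}\ dW_y,\qquad t\le s\le S.
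\]
Each $W^\eps$ is a Brownian motion, and $W^\eps_s\to W_s-W_t$ in $L^2$. Since the law of $W^\eps$ is fixed, the convergence is uniform in probability. For the same reason, Lusin's theorem shows that $(\tau^\eps_i,\xi^\eps_i)_i:=\Phi(W^\eps)$ converges to $\alpha$ in probability. The sequence $\alpha^\eps=(\phi_\eps(\tau^\eps_i),\xi^\eps_i)_i$, where $\phi_\eps(\infty)=\infty$, is adapted to $\F^{\phi_\eps(t)}$ and also converges to $\alpha$.

For (i), we have $a<S$. Take $\phi_\eps(s)=s-\eps\chi(s)$, where
\[
\chi(s)=\sin^2\big(\pi(s-a)^+/h\big)\ \text{ if }h>0,\qquad\chi(s)=\big((s-a)^+\big)^2\ \text{ if }h=0.
\]
This map fixes $[t,a]$ and satisfies $\phi_\eps(s+h)=\phi_\eps(s)+h$ for $s\ge a$. Since $z\notin\Sigma$, we have $\phi_\eps(S)<S$. Hence $\alpha^\eps$ belongs to the class defining $\vo(z)$, and \eqref{cont} gives the result.

For (ii), take $\phi_\eps(s)=s-\eps$. Then $\alpha^\eps$ belongs to the class defining $\vo(t-\eps,x,r-\eps,p)$, and we use \eqref{cont} again.
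\end{proof}

\begin{Lemma}\label{lag}
Let $h=0$. Denote by $v^\eta$ and $v^{\circ,\eta}$ the two value functions for the lag $\eta>0$, taken at $r=t$. Outside $\Sigma$ we have $v^{\circ,\eta}\le v^\eta\le\vo$, and $v^{\circ,\eta}\uparrow\vo$ as $\eta\downarrow0$.
\end{Lemma}

\begin{proof}
Lagged controls are bounded, so the inequalities follow from Lemma \ref{clock}(i). Monotonicity in $\eta$ is clear. Given a bounded control whose orders precede $S$, replace $\tau_i$ by $\tau_i+i\eta$, and delete the orders that no longer precede $S$. The new control has lag $\eta$ and converges a.s.\ to the given one. We conclude by \eqref{cont}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Parts (1) and (2).} Since $J_\emptyset\le\vo\le v$, both $v$ and $\vo$ belong to $\Gc$. Both are solutions by Proposition \ref{ext}, so (a) implies (b). Conversely, every solution $w\in\Gc$ satisfies
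\[
\vo\le w_*\le w\le w^*\le v,
\]
so (b) implies (a). The comparison statement also follows from Proposition \ref{ext}. Continuity outside $\Sigma$ holds because $v$ is u.s.c.\ and $\vo$ is l.s.c.

At a point of $\Sigma$, every control is bounded. Indeed, either $h>0$, or $h=0$ and $t=S$, in which case a control is a deterministic finite list. Lemma \ref{clock}(ii) then gives $v\le(\vo)^*\le w^*\le v$ on $\Sigma$. This proves (1). Part (2) follows from Lemma \ref{clock}(i).

\medskip
\noindent{\bf Part (3).} By Lemma \ref{lag}, (b) and (c) are equivalent. When they hold, the u.s.c.\ functions $v-v^{\circ,\eta}$ decrease to zero outside $\Sigma$, so the convergence is locally uniform by Dini's theorem. Clearly (b) implies (d). It remains to prove the converse.

Assume (d). Let $w=\vo$ on $\{t\ne S\}$ and $w=v$ on $\{t=S\}$. We prove by induction on $j$ that $w=v$ on $\{t\ge S-j\delta\}$. This is true for $j=0$. Take $z$ with $S-(j+1)\delta\le t<S-j\delta$, and put $\theta=(t+\delta)\wedge S$. Run the optimal rule $\alpha^v$ from $z$. It lists executions first, because $\Nc v=v\ge\Mc v$ for $t=T_p$. Let $A_n=\{\vartheta_n<\theta\}$, so that $\P(A_n)\to0$.

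\smallskip
\noindent{\it Step 1.} We claim that
\begin{equation}\label{s1}
w(z)\ge\E[G^\theta_n+w(Z^\theta_n)].
\end{equation}
For $\theta<S$, this is \eqref{super} for $\vo$. For $\theta=S$, observe that if $\bar z$ has time component $S$, then
\[
\liminf_{z'\to\bar z,\ t'<S}\vo(z')\ge v(\bar z).
\]
Indeed, any finite list of orders sent at $\bar z$ can be sent immediately at $z'$, and \eqref{cont} applies. Now write \eqref{super} for $\vo$ at $\theta'<S$, and let $\theta'\uparrow S$. On $A_n$, we eventually have $Z^{\theta'}_n=Z^S_n$. Outside $A_n$, $Z^{\theta'}_n$ converges to $Z^S_n$ through times less than $S$. In both cases $G^{\theta'}_n\to G^S_n$. Since $n$ is fixed, the moment estimates allow Fatou's lemma, which gives \eqref{s1}.

\smallskip
\noindent{\it Step 2.} By \eqref{window} with $U=v$, and by optimality of $\alpha^v$ from every state,
\[
v(z)\le\E[G^\theta_n+v(Z^\theta_n)]\le\E[G^\theta+v(Z^\theta)]=J(z,\alpha^v)=v(z).
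\]
All these terms are thus equal. By \eqref{dom}, $G^\theta+v(Z^\theta)$ is integrable. The two integrands agree outside $A_n$, so
\[
\E\big[(G^\theta_n+v(Z^\theta_n))1_{A_n}\big]=\E\big[(G^\theta+v(Z^\theta))1_{A_n}\big]\longrightarrow0.
\]
Using \eqref{dom} once more, we obtain
\begin{equation}\label{tail}
\E\big[|v(Z^\theta_n)|1_{A_n}\big]\longrightarrow0.
\end{equation}

\smallskip
\noindent{\it Step 3.} Outside $A_n$, the state $Z^\theta_n$ has time component $\theta$, where $v=w$ by the induction hypothesis. On $A_n$, its time component is less than $S$, and (d) applies. Let $x_n$ be its $x$-component. Subtracting \eqref{s1} from the equality of Step 2, we get
\[
0\le v(z)-w(z)\le\E\big[(v-\vo)(Z^\theta_n)1_{A_n}\big]\le(C+1)\,\E\big[(1+|x_n|^q+|v(Z^\theta_n)|)1_{A_n}\big].
\]
The variable $\sup_n|x_n|^q$ is integrable, as noted after \eqref{dom}. By \eqref{tail}, the right-hand side tends to zero. This completes the induction and proves (b). \qed

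\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Pi_0=\int_t^Tf(X_s)\,ds+g(X_T)$, and let $\Lambda=1+|x|^{q'}$ with $q'$ large. Let $F(z)\ge\kappa k$ be the expected total fee of the $k$ orders of the initial queue. It does not depend on the control, since new orders are executed after these. Consider the estimates
\begin{equation}\label{two}
\E[\Pi_0^+]\le C\Lambda\ \text{ for every control},\qquad
\E[\Pi_0]\ge-C(\Lambda+F)\ \text{ when no order is sent},
\end{equation}
with $C$ independent of $z$. The first gives $v\le C\Lambda-F$, hence \eqref{inf} and $F\le C\Lambda+|v|$. The second then gives $\vo\ge J_\emptyset\ge-C'(\Lambda+|v|)$, which is (d).

In case (i), \eqref{two} is obvious.

In case (ii), choose a $C^2$ function $\varrho\ge1$ which is a nondecreasing function of $|x|$, is constant for $|x|\le K$, and equals $|x|^{q'}$ for large $|x|$. Then $\varrho(\Gamma(x,e))\le\varrho(x)$ and $\Lc\varrho\le C\varrho$. It\^o's formula, localization and Fatou's lemma give $\E\varrho(X_s)\le C\varrho(x)$ for all queues and controls. Hence $\E[\Pi_0^2]\le C\Lambda$, which implies \eqref{two}.

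In cases (iii)--(v), $f$ and $g$ are bounded above, so the first estimate in \eqref{two} holds. In case (iii), take $\varrho=(1+|x|^2)^{1/2}$. Each execution increases $\varrho$ by at most $K$. Without new orders, we therefore have $\E\varrho(X_s)\le C(\varrho(x)+k)$, and the second estimate follows.

In case (v), the $i$-th order of the queue changes the terminal wealth by $e_i(P_T-\exp(\rho(T-s_i))P_{s_i})$. The $L^1$ norm of this change is at most $C\,\E[1+|P_{s_i}|]$, which is bounded by a constant times the expected fee of that order. Since $U$ is Lipschitz, the second estimate in \eqref{two} follows.

In case (iv) we check (d) directly. Let $t<S$ and $\bar s=s_k\vee(t+\delta)$. On $[t,\bar s)$, the process $X$ does not depend on the control. With $Q=\E\int_t^{\bar s}|X_s|^q\,ds$, we thus have
\[
v\le C-\kappa k-Q/K.
\]
Let $y$ be the deterministic path obtained from $x$ and the initial queue by setting $\sigma=0$. The impulses cancel in $X-y$. By the Gronwall and Burkholder--Davis--Gundy inequalities, the values at $\bar s$, once the initial queue has been executed, satisfy
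\[
|y_{\bar s}|\le C(1+|x|+k),\qquad\E|X_{\bar s}-y_{\bar s}|^q\le C(1+Q).
\]
At time $t$, send at most $C(1+|x|+k)$ orders with sum $-y_{\bar s}$, and send none afterwards. They are all executed at $\bar s$ and leave the state at $X_{\bar s}-y_{\bar s}$. Therefore $\vo\ge-C(1+|x|+k+Q)$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Given $\alpha$, let $\alpha^n$ consist of its first $n$ orders. The fees of the retained orders are unchanged, and the deleted gains are nonpositive. The difference $\Pi_0(\alpha^n)-\Pi_0(\alpha)$ is bounded in $L^2$ by the preceding proof, and is a.s.\ zero for large $n$. Hence $\liminf J(z,\alpha^n)\ge J(z,\alpha)$, and $v$ is the supremum over bounded controls. By Lemma \ref{clock}(i), $v=\vo$ outside $\Sigma$. Since $J_\emptyset\le\vo\le C\Lambda$, Proposition \ref{ext} shows that $\vo$ is the smallest solution.

Let $v_\eps$ be the value function for the gain $c-\eps$, with $\eps>0$. By Corollary \ref{cor}, Theorem \ref{dpp} and Proposition \ref{ext}, it is a subsolution in $\Gc$ of its own system, and so of the original one. For every bounded control, $\sup_\eps v_\eps(z)\ge J(z,\alpha)$. Thus $\sup_\eps v_\eps=v$, and we conclude by Proposition \ref{ext}(ii).
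\end{proof}

\subsection{Proof of Proposition \ref{cex}}

In all three examples, $E$ is a single point.

\medskip
\noindent{\bf (i)} Take $b=\sigma=f=g=0$, $\Gamma(x)=x$, $c=-1$, $S=1$, $\delta=3$ and $T=4$. Then $v=-k$ on $\Dc_k$. Let $a(t)=A+1/(1-t)$ for $t<1$ and $a(t)=\infty$ for $t\ge1$. Define
\[
n(p)=\sum_{i=1}^k\min\{(s_i-1)^+,1\},\qquad w(t,x,p)=-k+(n(p)-a(t))^+.
\]
This function is continuous on each $\Dc_k$, is nonincreasing in $t$, and satisfies the stated bounds.

A new order is due after time $2$, so it increases $n(p)$ by one. Hence $w\ge\Mc w$, with equality where $n(p)\ge a(t)$. Where $n(p)<a(t)$, $w$ is locally constant. Thus \eqref{pde} holds. At $t=s_1$, either $s_1\le1$ and $n(p_-)=n(p)$, or $a(t)=\infty$. In both cases $w=\Nc w$. Also $w(T,x,\emptyset)=0$. So $w$ is a solution, and it differs from $v$ wherever $n(p)>a(t)$. For $A=-2$, it even gives $w(0,x,\emptyset)=1$ instead of $0$.

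\medskip
\noindent{\bf (ii)} Take $d=1$, $b=\sigma=f=c=0$, $\Gamma(x)=2x$ and $g(x)=|x|\wedge1$. Then $v=1_{x\ne0}$ for $t\le S$, and $v=g(2^kx)$ for $t>S$. For $\lambda\ge0$, let $w=v+\lambda(S-t)^+$.

For $t\le S$, we have $w^*=1+\lambda(S-t)=\Mc w^*$. For $t>S$, $w$ solves the linear equation and the boundary condition. The function $w_*$ equals $w$ for $t<S$ and $g(2^kx)$ for $t\ge S$. It is nonincreasing in $t$ and satisfies \eqref{obst}. Hence $w$ is a bounded solution for every $\lambda\ge0$.

\medskip
\noindent{\bf (iii)} We adapt the classical doubling strategy \cite{HK}. All bets are placed before the first one is executed, so their outcomes must be stored in the state. We encode them in a single Gaussian variable, read at finer and finer scales.

Let $S=\delta=1$ and $T=2$, let $W$ be one-dimensional, and write $\Fc_s=\Fc^0_s$. Set
\[
Y=\int_0^1(1-s)\,dW_s,\qquad\omega(s)=2\sqrt3\,(1-s)^{-3/2}\quad\text{for }s<1.
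\]
If $\tau$ is a stopping time, then on $\{\tau<1\}$ the conditional law of $\omega(\tau)Y$ given $\Fc_\tau$ is Gaussian with variance $4$. By periodicity of the cosine, there is an absolute constant $\gamma>0$ such that, on this event,
\begin{equation}\label{bet}
\E[\cos(\omega(\tau)Y)\,|\,\Fc_\tau]\le\exp(-2)<\tfrac14,\qquad
\P\big(\cos(\omega(\tau)Y)\ge\tfrac34\,\big|\,\Fc_\tau\big)\ge\gamma.
\end{equation}

\smallskip
\noindent{\it The data.} We choose deterministic times $0=t_1<t_2<\cdots\uparrow1$ recursively. Given $t_1,\dots,t_j$, let
\[
m_j=\sum_{i=1}^j8^i\big(\cos(\omega(t_i)Y)-\tfrac14\big).
\]
By martingale convergence, there is $t_{j+1}\in((1+t_j)/2,1)$ such that $\hat m_j=\E[m_j\,|\,\Fc_{t_{j+1}}]$ satisfies
\begin{equation}\label{learn}
\E|m_j-\hat m_j|\le2^{-j-1}.
\end{equation}
Let $\psi:\R\to[0,1]$ be continuous, with $\psi(t_j)=2^{-j}$ and $\psi=0$ on $[1,\infty)$. Put $\beta(s,y)=\psi(s)(\cos(\omega(s)y)-\frac14)$ for $s<1$, and $\beta(s,y)=0$ for $s\ge1$. This function is bounded and continuous.

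The state is $x=(a,y,\ell,m)\in\R^4$: a clock, a signal, a stake and a wealth. Between executions,
\[
da=dt,\qquad dy=\min\{(1-a)^+,1\}\,dW,\qquad d\ell=dm=0.
\]
The remaining data are
\[
\Gamma(a,y,\ell,m)=\big(a,\ y,\ 16\ell,\ m+16\ell\,\beta(a-1,y)\big),\qquad f=0,\qquad g=m\wedge1,\qquad c=-\kappa,
\]
with $0<\kappa<\gamma/3$. They are continuous and have linear growth. Since $v\le1-\kappa k$ on $\Dc_k$, we have $v\in\Gc$.

Let $z^0\notin\Sigma$ be the state with $t=0$, $x=(0,0,1,0)$ and an empty queue. From $z^0$, a control with $\nu$ orders produces the terminal wealth $\sum_{j\le\nu}16^j\beta(\tau_j,Y)$.

\smallskip
\noindent{\it Bounded controls.} By \eqref{bet}, each term $16^j\beta(\tau_j,Y)1_{j\le\nu}$ has nonpositive expectation. If $\nu$ is bounded, the expected terminal wealth is therefore nonpositive. Hence $\vo(z^0)=0$.

\smallskip
\noindent{\it An unbounded control.} Send orders at $t_1,\dots,t_\nu$, where $\nu=\inf\{j\ge1:\hat m_j\ge1\}$. This rule is adapted, because $\{\nu\ge j\}\in\Fc_{t_j}$. If $\cos(\omega(t_j)Y)\ge3/4$, then
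\[
m_j\ge8^j\Big(\frac12-\frac54\cdot\frac17\Big)\ge2.
\]
By \eqref{bet}, \eqref{learn} and Markov's inequality,
\[
\P(\nu>j)\le\P(\nu\ge j,\ m_j<2)+\P(|m_j-\hat m_j|>1)\le(1-\gamma)\P(\nu\ge j)+2^{-j-1}.
\]
Thus $\gamma\P(\nu\ge j)\le\P(\nu=j)+2^{-j-1}$. Summing over $j$ gives $\E\nu\le3/(2\gamma)$, so the rule belongs to $\Ac(z^0)$. Its terminal wealth is $m_\nu$, and
\[
\E[m_\nu\wedge1]\ge1-\sum_{j\ge1}\E|m_j-\hat m_j|\ge\frac12.
\]
We conclude that
\[
v(z^0)\ge\frac12-\frac{3\kappa}{2\gamma}>0=\vo(z^0).
\]
Hence (b) fails, and so do (a), (c) and (d), by Theorem \ref{main}. \qed

\end{document}
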